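# All proportionality identities for one-class diagonal ternary forms with congruence conditions

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Put $Q_a(u)=a_1u_1^2+a_2u_2^2+a_3u_3^2$ and
$$r_{a,h,N}(n)=\#\{u\in\mathbb Z^3: Q_a(u)=n,\ u\equiv h \bmod N\},\qquad r_a=r_{a,0,1}.$$
Let $\mathcal C$ be the set of $a\in\mathbb Q_{>0}^3$ for which $Q_a$ has class number one. Up to order and scaling, $\mathcal C$ consists of the following 82 triples [JP, JKS], which I call *the list*:

- $(1,1,c)$, $c=1,2,3,4,5,6,8,9,12,21,24$; $(1,2,c)$, $c=2,3,4,5,6,8,10,16$;
- $(1,3,c)$, $c=3,4,6,9,10,12,18,30$; $(1,4,c)$, $c=4,6,8,12,24$; $(1,5,c)$, $c=5,8,10,25,40$;
- $(1,6,c)$, $c=6,9,16,18,24$; $(1,8,c)$, $c=8,16,40$; $(1,9,c)$, $c=9,12,21,24$;
- $(2,3,c)$, $c=3,6,8,9,12,18,48$; $(2,5,c)$, $c=6,10,15$; $(2,6,c)$, $c=9,15$;
- $(3,3,c)$, $c=4,7,8$; $(3,4,c)$, $c=4,12,36$; $(3,7,c)$, $c=7,63$; $(3,8,c)$, $c=8,12,48,72$;
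- $(1,10,30)$, $(1,12,12)$, $(1,16,24)$, $(1,21,21)$, $(1,24,24)$, $(2,2,3)$, $(3,10,30)$, $(5,6,15)$, $(5,8,40)$.

We study identities of the form
$$r_{a,h,N}(n)=d(n)\,r_a(n)\quad(n\ge1),\qquad d\text{ periodic}.\tag{I}$$

**Previous results.** The main theorem of Bringmann and Kane [BK] proves (I) for a finite table of triples $(a,h,N)$ with $a\in\mathcal C$. The entries were found by a search and verified by computer, in some cases through more than $10^8$ coefficients. No converse is proved.

The Siegel–Weil formula for cosets [vdB, Sh] evaluates genus averages. It therefore evaluates $r_{a,h,N}$ when the coset has class number one, as [BK] remark. Later, Kane, Kim and Varadharajan [KKV] expressed genus averages of ternary lattices by Hurwitz class numbers. Kane and Kim [KK] decomposed theta series of ternary cosets into genus, spinor genus and class contributions. I know of no result that determines for which $(h,N)$ the identity (I) holds. My account of the literature is from memory.

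This paper determines exactly when (I) holds, for every $a\in\mathcal C$ and every $(h,N)$, without computer calculation.

### Definitions

A *pair* $(a,\alpha)$, with $\alpha\in(\mathbb Q/\mathbb Z)^3$, stands for the coset $\alpha+\mathbb Z^3$ with the form $Q_a$. The congruence $u\equiv h \bmod N$ corresponds to $\alpha=h/N$. Write $\alpha^{(p)}$ for the $p$-primary part of $\alpha$.

Let $K_p\subset GL_3(\mathbb Z_p)$ be the orthogonal group of $Q_a$. Let $\Gamma$ be its orthogonal group over $\mathbb Z$, which consists of signed permutations and has order 8, 16 or 48. Put
$$\Omega_p=K_p\alpha^{(p)},\qquad \Omega=\prod_p\Omega_p\subset(\mathbb Q/\mathbb Z)^3 .$$
The pair is *one-class* if $a\in\mathcal C$ and $\Omega=\Gamma\alpha$. This is a finite congruence condition.

A *doubling* is one of the following two operations on pairs.

- **(D1)** If $\alpha_i=\pm\frac14$, replace $(a_i,\alpha_i)$ by $(a_i/4,\frac12)$.
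- **(D2)** If $i\ne j$, $a_i=a_j$ and $\alpha_i+\epsilon\alpha_j=\frac12$ with $\epsilon=\pm1$, halve $a_i$ and $a_j$, and replace $(\alpha_i,\alpha_j)$ by $(\frac12,\alpha_i-\epsilon\alpha_j)$.

For a compact open set $S\subset\mathbb Q_p^3$, let $\beta_p(S,n)=\lim_k p^k\operatorname{vol}\{u\in S: Q_a(u)\in n+p^k\mathbb Z_p\}$ be the local density. With $0/0=0$, put
$$D(n)=\prod_{p\mid N}\frac{\beta_p(h+N\mathbb Z_p^3,n)}{\beta_p(\mathbb Z_p^3,n)} .$$
Consider three conditions.

- **(S)** $r_{a,h,N}(n)=D(n)r_a(n)$ for all $n\geq1$.
- **(O)** $(a,h/N)$ is one-class, or becomes so after at most three doublings.
- **(Z)** For each $p\mid N$, the set $h+N\mathbb Z_p^3$ contains no $u\neq0$ with $Q_a(u)=0$.

### New results

**Theorem 1.** *Let $a\in\mathcal C\cap\mathbb N^3$, $h\in\mathbb Z^3$ and $N\ge1$. Then (S) holds if and only if (O) holds. An identity (I) exists if and only if (O) and (Z) hold, and then $d(n)=D(n)$ whenever $r_a(n)\ne0$.*

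**Theorem 2.** *An identity (I) with modulus $N$ exists for some $a\in\mathcal C$ and some $h$ with $\gcd(h_1,h_2,h_3,N)=1$ if and only if $N$ divides $18$, $24$, $30$, $40$ or $42$. In particular,*
$$r_{a,(15,5,9),30}(n)=\tfrac16\,\delta_{n\equiv1110\ (1800)}\,r_a(n)\quad\text{for }a=(1,3,10),$$
$$r_{a,(20,4,15),40}(n)=\tfrac14\,\delta_{n\equiv2280\ (3200)}\,r_a(n)\quad\text{for }a=(1,5,8),$$
$$r_{a,(7,21,15),42}(n)=\tfrac18\,\delta_{n\equiv3045\ (3528)}\,r_a(n)\quad\text{for }a=(3,3,7).$$

The moduli 30, 40 and 42 do not occur in [BK]. The next theorem allows any class number.

**Theorem 3.** *Let $a\in\mathbb N^3$ be arbitrary and let $N$ be odd. Suppose that for each $p\mid N$, either $p\nmid Q_a(h)$, or $Q_a$ is anisotropic over $\mathbb Q_p$ and $p^2$ divides no $a_j$. Then an identity (I) exists if and only if $\Omega=\Gamma\alpha$.*

For example, $a=(1,1,p)$, $h=(0,0,1)$, $N=p\equiv3 \bmod 4$ satisfies (I). So the bound on $N$ in Theorem 2 needs class number one.

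For sums of three squares, the setting of Petersson's question, the classification is as follows.

**Corollary 4.** *Let $a=(1,1,1)$, $N>1$ and $\gcd(h_1,h_2,h_3,N)=1$. Up to signed permutations, (S) holds exactly in the cases below, and (I) holds exactly in the unstarred ones.*

| $N$ | $h$ |
|---|---|
| 2 | $(0,0,1),\ (0,1,1),\ (1,1,1)$ |
| 3 | $(0,0,1),\ (0,1,1),\ (1,1,1)^*$ |
| 4 | $(0,1,1),\ (0,1,2),\ (1,1,1),\ (1,1,2)$ |
| 5 | $(0,1,2)^*$ |
| 6 | $(1,1,3),\ (1,3,3),\ (1,1,1)^*,\ (1,1,2)^*,\ (1,2,2)^*$ |
| 7 | $(1,2,3)^*$ |
| 8 | $(1,2,3)$ |
| 10, 14 | $(1,3,5)^*$ |

Since Theorem 1 is an equivalence, it covers all the identities of [BK]. It also covers the cases where $D$ is not periodic. For forms other than $(1,1,1)$, I give the criterion and the exact set of moduli rather than a table.

Doublings cannot be omitted from (O). For $a=(1,2,2)$, the points $(1,0,3)/6$ and $(3,1,2)/6$ lie in the same $\Omega$ but in different $\Gamma$-orbits. One doubling (D2) takes each to $((1,1,1),(1,3,3)/6)$, up to a signed permutation. With Lemma 5, this gives the combinatorial explanation requested in the second remark after Theorem 1.1 of [BK].

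The main new step is (S)⇒(O). After Poisson summation, (S) says that certain trigonometric polynomials equal their mean over $\Omega$ at the point $\alpha$. A variance argument and a Galois argument then force them to be constant on $\Omega$, unless a doubling applies.

Several ingredients are classical. The doublings are elementary theta identities. Restricting to vectors of even norm is a Watson transformation. The use of normalized traces follows a familiar device from Cassels's work on sums of roots of unity.

## 2. Siegel's formula and periodicity

Let $X$ be a lattice coset in $(\mathbb Q^3,Q_a)$, with $p$-adic closures $X_p$ and representation numbers $r_X(n)$. Let $E_X(n)$ be the average of $r_{X'}(n)$ over the classes in the genus of $X$, with weights proportional to $1/|O(X')|$. The Siegel–Weil formula [vdB, Sh] states that
$$E_X(n)=\beta_\infty(n)\prod_p\beta_p(X_p,n)\qquad(n>0),\tag{1}$$
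where $\beta_\infty$ does not depend on $X$. Call $X$ *exact* if $r_X=E_X$. Exactness is unaffected by scaling.

Let $a\in\mathcal C$. Applying (1) to $h+N\mathbb Z^3$ and to $\mathbb Z^3$ shows that (S) holds if and only if $(a,h/N)$ is exact.

The classes in the genus of $\alpha+\mathbb Z^3$ correspond to the $\Gamma$-orbits in $\Omega$, with weights proportional to the orbit sizes. So for $a\in\mathcal C$, exactness means
$$r_{\alpha+\mathbb Z^3}=\frac1{|\Omega|}\sum_{\xi\in\Omega}r_{\xi+\mathbb Z^3}.\tag{2}$$
In particular, one-class pairs are exact.

**Lemma 5.** *If $X'$ is a doubling of $X$, then $r_{X'}=2r_X$, and $X'$ is exact if and only if $X$ is. A doubling raises the number of coordinates equal to $\frac12$ by one, so at most three can be performed in succession.*

*Proof.* Use the new coordinate $2u_i$ for (D1), and the new coordinates $u_i\pm\epsilon u_j$ for (D2). Then $X$ is one of the two cosets of an index 2 sublattice which make up $X'$. Let $\sigma$ change the sign of the new half-integral coordinate. It shifts that coordinate by an odd integer, so $X'=X\sqcup\sigma X$ and $r_{X'}=2r_X$.

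Also $X'_2=X_2\sqcup\sigma X_2$, and $X'_p=X_p$ for odd $p$. Hence $E_{X'}=2E_X$ by (1). The last claim follows because $\alpha+\mathbb Z^3$ has $2^{\#\{j:\alpha_j=1/2\}}$ shortest vectors. ∎

**Lemma 6.** *For any $a\in\mathbb N^3$, an identity (I) exists if and only if (S) and (Z) hold.*

*Proof.* Put $L_p=\mathbb Z_p^3$ and $X_p=h+NL_p$. The map $Q_a$ is a submersion away from $0$. So on $\mathbb Q_p^\times$ the function $\beta_p(S,\cdot)$ is locally constant, and positive exactly on $Q_a(S)$. If $0\notin S$, this holds on all of $\mathbb Q_p$.

Assume (I), with period $M$ divisible by $N$. Sum (I) over $n\le T$ in a fixed class modulo $M^k$, and count lattice points in the ellipsoid as $T\to\infty$. Then let $k\to\infty$. This gives
$$\prod_{p\mid M}\beta_p(X_p,n_p)=d(n)\prod_{p\mid M}\beta_p(L_p,n_p)\quad\text{for all } n=(n_p)\in\prod_{p\mid M}(\mathbb Z_p\setminus\{0\}).\tag{3}$$
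Hence $d(n)=D(n)$ whenever $r_a(n)\neq0$, and (S) follows.

Suppose (Z) fails at $p$. Let $S=X_p$ if $0\notin X_p$, and $S=L_p\setminus X_p$ otherwise. Then $S$ contains a zero of $Q_a$ but not the vector $0$. So $\beta_p(S,\cdot)$ is a positive constant near $0$.

Fix the other components in (3) so that their densities are positive. Then (3) shows that $\beta_p(S,\cdot)$ is a constant multiple of $\beta_p(L_p,\cdot)$ near $0$. Thus $\beta_p(L_p,\cdot)$ extends to a locally constant function of compact support, and its Fourier transform has compact support. But that transform is a product of three quadratic Gauss sums, which are nonzero at all sufficiently large arguments. This contradiction proves (Z).

Conversely, assume (S) and (Z). If $0\notin X_p$, then $\beta_p(X_p,\cdot)=0$ near $0$. If $0\in X_p$, then $Q_a$ is anisotropic at $p$, so $\beta_p(X_p,\cdot)=\beta_p(L_p,\cdot)$ near $0$. In both cases $\beta_p(X_p,\cdot)=d_p\,\beta_p(L_p,\cdot)$ with $d_p$ locally constant on $\mathbb Z_p$. Take $d=\prod_{p\mid N}d_p$. ∎

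## 3. Balanced functions

In this section $a$ is arbitrary and we assume (2).

Put $b_j=1/a_j$. We may rescale $b$ freely. By duality, $a\in\mathcal C$ if and only if $b\in\mathcal C$. Write $e(t)=e^{2\pi it}$, let $e_1,e_2,e_3$ be the standard basis, and let $\mathbb E$ denote the mean over $\Omega$.

Call a function $f$ on $\Omega$ *balanced* if $\mathbb Ef=f(\alpha)$. Balanced functions form a vector space containing the constants. Computing the variance gives:

**(V)** *If $f$ is real, and $f$ and $f^2$ are balanced, then $f$ is constant.*

Poisson summation gives
$$\sum_{u\in\xi+\mathbb Z^3}e^{-\pi tQ_a(u)}=(t^3a_1a_2a_3)^{-1/2}\sum_m f_m(\xi)e^{-\pi m/t},\qquad f_m(\xi)=\sum_{\substack{v\in\mathbb Z^3\\Q_b(v)=m}}e(v\cdot\xi).$$
So by (2), **every $f_m$ is balanced**.

Let $x_k,y_k,z_k$ be the functions $2\cos2\pi k\xi_1$, $2\cos2\pi k\xi_2$, $2\cos2\pi k\xi_3$, and omit the index when $k=1$. Thus $x_2=x^2-2$ and $x_3=x^3-3x$. We have
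$$\sum_m f_mq^m=\Big(1+\sum_{k\ge1}x_kq^{b_1k^2}\Big)\Big(1+\sum_{k\ge1}y_kq^{b_2k^2}\Big)\Big(1+\sum_{k\ge1}z_kq^{b_3k^2}\Big).\tag{4}$$

If one factor, or the product of two, is constant on $\Omega$, we may cancel it, and the remaining coefficients are balanced. If only the third factor remains, then $z$ and $z_2$ are balanced, so $z$ is constant by (V). In particular, if two of $x,y,z$ are constant, then so is the third, and $\Omega=\Gamma\alpha$.

**Lemma 7.** *The following statements use only the fact that all $f_m$ are balanced.*

1. *If $b_1=b_2$ and $x+y$, $xy$, $x_2+y_2$, $x_2y_2$ are balanced, then $x+y$, $xy$ and $z$ are constant.*
2. *If $b=(1,1,1)$, then the multiset $\{x,y,z\}$ is constant.*
3. *If $b=(1,1,2)$ and $(x+y)(\alpha)\ne0$, then $z$ is constant.*

*Proof.* (1) Apply (V) to
$$(x+y)^2=x_2+y_2+2xy+4,\qquad (xy)^2=x_2y_2+2(x_2+y_2)+4.$$
Then cancel the first two factors of (4).

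(2) Here $f_1,f_2,f_3$ are the elementary symmetric functions of $x,y,z$. Apply (V) to
$$f_1^2=f_4+2f_2+6,\quad f_2^2=f_8+2f_6+4f_4+4f_2+12,\quad f_3^2=f_{12}+2f_8+4f_4+8.$$

(3) The vectors of even norm form a cubic lattice with basis $e_1\pm e_2,e_3$. Put $t_\pm=2\cos2\pi(\xi_1\pm\xi_2)$. By part 2, the multiset $\{t_+,t_-,z\}$ is constant. So $z$ takes at most three values, and $xy+z=t_++t_-+z$ is constant. For $s=x+y$, the value $s^2=(t_++2)(t_-+2)$ is determined by $z$.

Now $f_1=s$, $f_3=sz$ and $f_7=s(xy-2)z$. Hence $s$, $sz$ and $sz^2$ are balanced. By interpolation, $s\cdot1_{z=z(\alpha)}$ is balanced. Its mean has absolute value at most $|s(\alpha)|\,\mathbb P(z=z(\alpha))$ and equals $s(\alpha)\neq0$. So $z$ is constant. ∎

Let $K_p^*$ be the group of transposes of elements of $K_p$. It is the orthogonal group of $(\mathbb Z_p^3,Q_b)$. Then
$$\mathbb E\,e(v\cdot\xi)=\prod_p\omega_p(v),$$
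where $\omega_p(v)$ is the mean of $e(w\cdot\alpha^{(p)})$ over $w\in K_p^*v$. If $p\nmid n$, then $\omega_p(nv)$ is a Galois conjugate of $\omega_p(v)$.

We need a standard fact. Here $B$ is the bilinear form with $B(v,v)=Q(v)$.

**(R)** *Let $p$ be odd, and let $v,w$ be vectors of a $\mathbb Z_p$-lattice $\Lambda$. If $Q(v)=Q(w)=m\neq0$ and $B(v,\Lambda),B(w,\Lambda)\subset m\mathbb Z_p$, then $w\in O(\Lambda)v$.*

Indeed, $Q(v+w)+Q(v-w)=4m$, so one of $v\pm w$ has norm in $m\mathbb Z_p^\times$. The reflection in that vector preserves $\Lambda$ and sends $v$ to $\mp w$.

**Lemma 8.** *If $\alpha_1^{(3)}=\pm\frac13$, then $|\omega_3(e_1)|\le\frac12$.*

*Proof.* The lattice $\{w\in\mathbb Z_3^3:B(w,\mathbb Z_3^3)\subset b_1\mathbb Z_3\}$ is $K_3^*$-stable. It has a basis consisting of $e_1$ and multiples of $e_2,e_3$. By (R), in this basis the orbit of $e_1$ is a quadric
$$w_1^2+c_2w_2^2+c_3w_3^2=1,\qquad c_2,c_3\in\mathbb Z_3.$$
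Write the character as $e(l\cdot w/3^k)$ with $l$ primitive, so that $l_1/3^k\equiv\pm\frac13 \bmod 1$. By Hensel's lemma and transitivity, $\omega_3(e_1)$ is the mean of this character over all solutions modulo $3^k$.

Suppose $k\ge2$, so that $3\mid l_1$. Put $\nabla w=(w_1,c_2w_2,c_3w_3) \bmod 3$. The sum over the lifts of a solution modulo $3^{k-1}$ vanishes unless $\nabla w=\pm l$. All attained values of $\nabla$ are equally likely. The values $\pm(1,0,0)$ are attained and differ from $\pm l$. So at most half of the solutions contribute.

Suppose $k=1$. If $l$ is nonzero on the radical of the form modulo 3, the mean is $0$. Otherwise pass to the nondegenerate quotient, where the quadric has 2, 4, 6 or 12 points. The two points $\pm e_1$ lie off the hyperplane $l\cdot w=0$, and at most 8 points lie on it. So the proportion $\rho$ on the hyperplane is at most $\frac23$. The mean is $(3\rho-1)/2\in[-\frac12,\frac12]$. ∎

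**Lemma 9.** *If $x$ is balanced and $x(\alpha)\ne0$, then $x$ is constant. The same holds for $y$ and $z$.*

*Proof.* Let $\gamma=\alpha_1$, and let $m$ be the order of $2\gamma$. By hypothesis $m\neq2$. If $m=1$, then $x(\alpha)=\pm2$ is an extreme value of $x$, and the claim is clear.

For $\delta\in\mathbb Q/\mathbb Z$ of order $n$, the mean of the Galois conjugates of $e(\delta)$ is $g(\delta)=\mu(n)/\varphi(n)$.

Let $m\ge4$. Multiply $\mathbb Ex=x(\alpha)$ by $x(\alpha)$ and average over Galois conjugates:
$$\mathbb E\,[g(\xi_1-\gamma)+g(\xi_1+\gamma)]=1+g(2\gamma).$$
The right side is at least $\frac34$, with equality only for $m=5$. The bracket equals the right side when $\xi_1=\pm\gamma$.

Suppose $\xi_1\ne\pm\gamma$. On nonzero elements, $g$ equals $\frac12$ at order 6, equals $\frac14$ at order 10, and is at most $\frac16$ otherwise. The elements $\xi_1\pm\gamma$ cannot both have order 6, since $m\nmid3$. So the bracket is at most $\frac34$, and equality forces $m=15$. The bracket is therefore strictly smaller than the right side. Hence $\xi_1=\pm\gamma$ throughout $\Omega$.

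Let $m=3$. Then $\gamma^{(3)}=\pm\frac13$, $e(\gamma^{(2)})=\pm1$, and
$$\prod_p\omega_p(e_1)=\cos2\pi\gamma=-\tfrac12e(\gamma^{(2)}).$$
By Lemma 8, $|\omega_p(e_1)|=1$ for all $p\ne3$. So $\xi_1^{(p)}=\gamma^{(p)}$ on $\Omega$ for these $p$, and consequently $\omega_3(e_1)=-\frac12$. Averaging over conjugates gives $\mathbb E\,g(\xi_1^{(3)})=-\frac12$. On $\mathbb Q_3/\mathbb Z_3$ we have $g\ge-\frac12$, with equality only at $\pm\frac13$. So again $\xi_1=\pm\gamma$. ∎

## 4. Proofs of Theorems 1 and 3

In the notation of §3, (D1) applies to the first coordinate exactly when $x(\alpha)=0$, and it multiplies $b_1$ by 4. (D2) applies to the first two coordinates exactly when $b_1=b_2$ and $(x+y)(\alpha)=0$, and it doubles $b_1$ and $b_2$.

**Proposition 10.** *Assume (2) and one of the following:*

*(i) $a\in\mathcal C$, and no nonempty sequence of doublings of $(a,\alpha)$ ends at a form in $\mathcal C$;*

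*(ii) $\alpha$ has odd order.*

*Then $\Omega=\Gamma\alpha$.*

*Proof.* Under (ii), none of $x,y,z$ or their pairwise sums vanishes at $\alpha$. Under (i), $x,y,z$ do not all vanish at $\alpha$, because $4b\in\mathcal C$. Inspection of the list gives the following fact.

**(L)** If $b\in\mathcal C$ and $b_j=4b_i$, then replacing $b_i$ by $4b_i$ gives a member of $\mathcal C$.

**Step 1: it suffices to show that one of $x,y,z$ is constant.**

Relabel so that $z$ is constant and $(b_1,b_2)=(1,c)$ with $c\ge1$. Cancel the third factor of (4). If $c=1$, the coefficients of $q,q^2,q^4,q^8$ are the four functions in Lemma 7(1), and we are done.

Let $c>1$. Then $x$ is balanced, and it suffices to show that $x$ or $y$ is constant. If $c\notin\{3,4\}$, the coefficient of $q^4$ is $x_2$, and (V) applies. If $x(\alpha)\ne0$, Lemma 9 applies. So assume $x(\alpha)=0$, which puts us under (i). Then (L) excludes $c=4$.

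For $c=3$, the coefficient of $q^3$ is $y$. By Lemma 9 we may assume $y(\alpha)=0$. Then $z$ is a nonzero constant.

Let $w\in K_2^*e_3$. Changing the sign of $w_1$ gives another vector of the orbit and changes $w\cdot\alpha^{(2)}$ by $w_1/2$. This multiplies the corresponding value of $z$ by $(-1)^{w_1}$. So $w_1$ is even, and likewise $w_2$ is even.

Hence $2\mathbb Z\oplus2\mathbb Z\oplus\mathbb Z$ is stable under every $K_p^*$. Its class number is therefore at most that of $(\mathbb Z^3,Q_b)$. Thus $(4b_1,4b_2,b_3)\in\mathcal C$, contradicting (i).

For the remaining steps, order the entries so that $b_1\le b_2\le b_3$.

**Step 2: the case $b_1<b_2$.**

Here $x=f_{b_1}$ is balanced. By Lemma 9 we may assume $x(\alpha)=0$. So (i) holds, and $(4b_1,b_2,b_3)\notin\mathcal C$.

If $f_{4b_1}=x_2$, then (V) applies. Otherwise one of $b_2$, $b_3$, $b_2+b_3$ equals $3b_1$ or $4b_1$.

- The case $4b_1\in\{b_2,b_3\}$ is excluded by (L).
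- The case $b_2+b_3\in\{3b_1,4b_1\}$ occurs in the list only for $(1,2,2)$ and $(2,3,3)$. It is excluded because $(4,2,2),(8,3,3)\in\mathcal C$.

So, after reordering and scaling, $b=(1,3,c)$ with $c>1$.

Nonzero values of $v_1^2+3v_2^2$ have even 2-adic valuation. If $c$ has odd 2-adic valuation, then none of $c,3c,4c$ is such a value. In that case $f_c=z$ and $f_{4c}=z_2$, and (V) applies.

Otherwise the list gives $c\in\{3,4,9,12\}$. Since $(4,3,c)\in\mathcal C$ for $c=3,4,12$, only $b=(1,3,9)$ remains.

In that case $y=f_3$, so by Lemma 9 we may assume $y(\alpha)=0$. Then
$$\mathbb Ef_4=(x_2+xy)(\alpha)=-2.$$
By (R), the six vectors of norm 4 lie in one $K_p^*$-orbit for each odd $p$. Hence $\omega_p(2e_1)\ne0$, and by conjugation $\omega_p(e_1)\ne0$, for all odd $p$.

Since $\mathbb Ex=0$, we get $\omega_2(e_1)=0$, and by conjugation $\omega_2(3e_1)=0$. The swap $3e_1\leftrightarrow e_3$ lies in $K_2^*$, so $\omega_2(e_3)=0$ too. Therefore
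$$0=\mathbb Ef_9=(x_3+z)(\alpha)=z(\alpha).$$
So $x,y,z$ all vanish at $\alpha$, a contradiction.

**Step 3: the case $b=(1,1,c)$ with $c\ge1$.**

For $c=1$, Lemma 7(2) gives $\Omega=\Gamma\alpha$. For $c=2$, either hypothesis gives $(x+y)(\alpha)\neq0$, so Lemma 7(3) applies.

For all other $c$, we have $f_1=x+y$ and $f_2=xy$. Under (ii), the Galois automorphism $\zeta\mapsto\zeta^2$ shows that $x_2+y_2$ and $x_2y_2$ are also balanced, and Lemma 7(1) applies. Under (i), the list leaves four cases.

- **$c\in\{\frac43,\frac73,\frac83,5,9,12,21,24\}$.** Here $f_4=x_2+y_2$ and $f_8=x_2y_2$, so Lemma 7(1) applies.
- **$c\in\{\frac32,3,6\}$.** Here $f_c=z$. Also $z(\alpha)\ne0$, because $(1,1,4c)\in\mathcal C$. So Lemma 9 applies.
- **$c=4$.** The vectors of even norm form a lattice of shape $(1,1,2)$, with coordinate functions $t_+,t_-,z$. We have $(t_++t_-)(\alpha)=(xy)(\alpha)\ne0$, because $(4,1,4)\in\mathcal C$. So Lemma 7(3) applies to this lattice.
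- **$c=8$.** Here $f_4=x_2+y_2$, so $s=x+y$ is constant by (V). It is nonzero because $(2,2,8)\in\mathcal C$. From $f_9=s(s^2-3xy-3+z)$ we see that $z$ is balanced. Then $x_2y_2=f_8-z$ is balanced, and Lemma 7(1) applies. ∎

**Proof of Theorem 1.** If (O) holds, the pair is exact by Lemma 5, so (S) holds.

Conversely, assume (S). Take a longest, possibly empty, sequence of doublings that ends at a form in $\mathcal C$. The final pair is exact and satisfies (i). By Proposition 10 it is one-class. The statement about (I) now follows from Lemma 6. ∎

**Proof of Theorem 3.** Condition (Z) holds, so by Lemma 6, (I) is equivalent to (S).

Let $p\mid N$ and $0\ne n\in Q_a(h+N\mathbb Z_p^3)$. Then $K_p$ is transitive on the solutions of $Q_a(u)=n$ in $\mathbb Z_p^3$. If $p\nmid Q_a(h)$, this follows from (R). In the anisotropic case it follows from Witt's theorem, because $\mathbb Z_p^3=\{u\in\mathbb Q_p^3:Q_a(u)\in\mathbb Z_p\}$.

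So if $n\in Q_a(h+N\mathbb Z_p^3)$ for all $p\mid N$, then $D(n)=1/|\Omega|$, and every integer solution $u$ has $u/N\in\Omega$. For other $n$, we have $D(n)=0$, and no solution has $u/N\in\Omega$. Thus (S) is equivalent to (2). By Proposition 10(ii), (2) is equivalent to $\Omega=\Gamma\alpha$. ∎

## 5. The possible moduli

In this section forms are scaled to be primitive and integral.

**Lemma 11.** *Let $(a,\alpha)$ be one-class, with $\alpha=h/N$ of order $N$.*

*(a) For each $j$, at most one prime $p$ has $2\alpha_j^{(p)}\ne0$.*

*(b) If $p$ is odd, $k\ge2$ and $p^k\mid N$, then $p^k=9$ and $a=(1,1,9)$ up to order.*

*(c) $16\nmid N$.*

*(d) If $a_i=a_j$ and $\alpha_i=\frac12$, then the order of $\alpha_j$ is not divisible by 8.*

*(e) If $p\mid N$ and $p\nmid2a_1a_2a_3$, then $|\Omega_p|=p^2-1$ when $p\mid Q_a(h)$, and $|\Omega_p|=p^2\pm p$ otherwise.*

*Proof.* Every element of $\Omega$ is a signed permutation of $\alpha$. Part (a) follows by changing the sign of one coordinate at one prime only.

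For (b) and (c), note that multiples of $\alpha$ are also one-class. So assume $N=p^k$, with $N=16$ in (c).

Let $i\neq j$ satisfy $c=a_j/a_i\in\mathbb Z_p$. For $s\in\mathbb Z_p$ with $cs^2\in4p\mathbb Z_p$, let $w\in1+2p\mathbb Z_p$ satisfy $w^2=1-cs^2$. The rotation
$$(u_i,u_j)\mapsto(wu_i-csu_j,\ su_i+wu_j)$$
lies in $K_p$. Hence
$$sh_i+wh_j\in\{\pm h_i,\pm h_j\}\pmod N.\tag{5}$$

Suppose $p\nmid h_i$. For odd $p$, taking $s\in p^{k-1}\mathbb Z$ gives $p$ residues on the left of (5), all congruent modulo $p$. For $p=2$, taking $s=0,\pm4,8$ gives four residues, all congruent modulo 4. The right side contains at most two such residues. So $p\mid h_i$.

After relabelling, therefore, $p\nmid h_3$, $p$ divides $h_1$ and $h_2$, and $a_3$ has strictly the largest $p$-adic valuation. Take $j=3$ and $i\in\{1,2\}$.

For odd $p$, taking $s=\pm1$ in (5) gives $wh_3\pm h_i\equiv h_3 \pmod{p^k}$. Hence $w\equiv1 \pmod{p^k}$, and $p^k\mid c$. This holds for both values of $i$, and the list gives (b).

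Let $p=2$. If $v_2(c)\in\{1,3\}$, choose $s$ with $v_2(cs^2)=3$, so that $w\equiv5 \pmod 8$. Then $wh_3\pm sh_i\in\{\pm h_3\} \pmod{16}$. Adding these gives $10h_3\equiv0$ or $\pm2h_3 \pmod{16}$, which is false.

By the list, the only remaining pattern of 2-adic valuations is $(0,0,2)$. Here $s=2$ gives $w\equiv9 \pmod{16}$, so (5) forces $h_1\equiv h_2\equiv4 \pmod 8$. The reflection in $(2,2,1)$ lies in $K_2$ and makes $h_1$ and $h_2$ divisible by 8. This contradiction proves (c).

For (d), suppose that $\alpha_j^{(2)}$ has order $2^k\ge8$. The rotation with $c=1$ and $s=2^{k-1}$ turns $\alpha_i$ into $0$. This increases the number of zero coordinates, which is impossible.

For (e), part (b) gives $p^2\nmid N$. By Witt's theorem and Hensel's lemma, $\Omega_p$ corresponds to the set of nonzero vectors of norm $Q_a(h)$ in $\mathbb F_p^3$. This set has the stated size. ∎

**Proof of Theorem 2: necessity.** Take a shortest sequence of doublings from $(a,\alpha)$ to a one-class pair $(a^*,\alpha^*)$, and let $\nu$ be its length. Doublings do not change the coset at odd primes. So they preserve the odd part of $N$ and the valuations of the entries at odd primes.

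*First, $16\nmid N$.* Otherwise, by (c), the order ceases to be divisible by 16 at some step. That step is a (D2). It produces two equal coefficients with coordinates $\frac12$ and $\gamma$, where 8 divides the order of $\gamma$.

By (d), a later doubling must alter one of these two coordinates. The first to do so can only be a (D2) involving the third coordinate. It therefore starts from a pair with three equal coefficients. That pair is exact, hence one-class by Lemma 7(2). This contradicts minimality.

*Next, the odd part of $N$ divides 9, 15 or 21.* Suppose $p\mid N$ and $p\nmid2a_1a_2a_3$. By (b), (Z) and Hensel's lemma, $p\nmid Q_a(h)$. By (e), $p^2\pm p$ then divides the order of the orthogonal group of $a^*$. This forces
$$p=3\quad\text{and}\quad a^*=(1,1,1).\tag{6}$$
The only odd primes dividing entries in the list are 3, 5 and 7, and 5 and 7 never occur together. With (b), this proves the claim.

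*If $7\mid N$ or $9\mid N$, then $4\nmid N$.* Here $a$ and $a^*$ are among
$$(1,1,9),\ (1,1,21),\ (1,9,21),\ (1,21,21),\ (3,3,7),\ (3,7,7),\ (3,7,63).$$
In each of these, the entries are odd and congruent modulo 4. Before rescaling, a doubling divides $a_1a_2a_3$ by 4, so $3\mid\nu$. But $\nu=3$ would give $\alpha^*=(\frac12,\frac12,\frac12)$. Hence $\nu=0$.

The reflections in $e_i+e_j$ lie in $K_2$ and induce all transpositions modulo 2, whereas $\Gamma$ is a 2-group. So if $N$ is even, all $h_j$ are odd. Then $4\mid N$ would contradict (a).

*Finally, $60\nmid N$.* Otherwise, by (6), $a$ and $a^*$ are among
$$(1,3,10),\ (1,3,30),\ (2,5,15),\ (5,6,15),\ (1,10,30),\ (2,5,6),\ (2,6,15),\ (3,10,30).$$
In each of these, the entries have distinct odd parts. So only (D1) occurs, and (a) holds for $\alpha$ as well. Thus some $\alpha_j$ has order 4 or 8, another $\alpha_i$ has order 5 or 10, and the third coordinate has order 3 or 6. In particular $\nu\le1$.

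The line $\mathbb F_5e_i$ is $K_5$-stable. If $a_l/a_i\in\mathbb Z_5$ for some $l\ne i$, then the reflection in $e_i+e_l$ or in $e_i+2e_l$ would lie in $K_5$ and move this line. So $a_i$ is the only entry divisible by 5.

I claim that $a_j$ is the only even entry. If $\nu=1$, this holds because both $a$ and $a^*$ have 2-adic valuations $(0,0,1)$ or $(0,1,1)$.

If $\nu=0$, then $K_2$ fixes $e_j$ modulo 2. Each of the eight forms has two entries in the ratio $1:3$.

- If these entries are odd, the reflection in $(1,1,1)$ moves both corresponding basis vectors modulo 2.
- If they are even, take the vector with coordinate 1 at those two places and 2 at the third. Its reflection moves all three basis vectors modulo 2.

These reflections lie in $K_2$, so the claim follows.

None of the eight forms has a unique even entry and a different unique entry divisible by 5. Thus $60\nmid N$. Together, the four restrictions show that $N$ divides 18, 24, 30, 40 or 42.

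**Proof of Theorem 2: existence.** We verify the three displayed identities directly.

For $a=(3,3,7)$:

- $Q_a(u)\equiv5 \bmod 8$ exactly when all $u_j$ are odd.
- $Q_a(u)\equiv3 \bmod 9$ exactly when $u\equiv\pm e_1,\pm e_2 \bmod 3$.
- $Q_a(u)\equiv7 \bmod{49}$ exactly when $u\equiv\pm e_3 \bmod 7$.

The group $\Gamma$ permutes the resulting eight classes transitively, which gives the factor $\frac18$.

For $a=(1,3,10)$:

- $Q_a(u)\equiv3 \bmod 9$ exactly when $u\equiv\pm e_2 \bmod 3$.
- $Q_a(u)\equiv10 \bmod{25}$ exactly when $u\equiv\pm e_3 \bmod 5$.
- $Q_a(u)\equiv6 \bmod 8$ exactly when $u_3$ is odd and $\eta=(u_1+u_2\sqrt{-3})/2$ is an Eisenstein integer of odd norm.

Of the three multiples of $\eta$ by cube roots of unity, exactly two have $u_1,u_2$ odd. This gives the factor $\frac23\cdot\frac14=\frac16$.

For $a=(1,5,8)$:

- $Q_a(u)\equiv5 \bmod{25}$ exactly when $u\equiv\pm e_2 \bmod 5$.
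- $Q_a(u)\equiv104 \bmod{128}$ exactly when $u\equiv(4,4,\pm1) \bmod 8$. Indeed, reduction modulo 8 and 32 gives $u_1=4v_1$ and $u_2=4v_2$. The condition then reads $2(v_1^2+5v_2^2)+u_3^2\equiv13 \bmod{16}$.

Sign changes give the factor $\frac14$.

Omitting primes in these arguments realizes $N=8$ and every divisor of 30 or 42. The moduli 4, 12, 20 and 24 occur in [BK].

For $N=9$ and $N=18$, take $a=(1,1,9)$ and $h=(9,9,1)$. Any $w\in K_3e_3$ pairs with $\mathbb Z_3^3$ into $9\mathbb Z_3$ and has norm 9, so $w\equiv\pm e_3 \bmod 9$. The class $(1,1,1) \bmod 2$ is the only one with $Q_a\equiv3 \bmod 4$, so $K_2$ fixes it. Hence the pair is one-class. Condition (Z) holds because $Q_a\equiv9 \bmod{81}$ on the coset, and $Q_a$ is odd there when $N=18$. ∎

## 6. Proof of Corollary 4

By Lemma 7(2), (S) holds if and only if the pair is one-class. In that case each $\Omega_p$ is a $\Gamma$-orbit, and $\prod_p|\Omega_p|$ divides 48.

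For odd $p$, parts (b) and (e) of Lemma 11 leave only the following sets, each of which is a single $\Gamma$-orbit:

- the three nonzero spheres modulo 3, of sizes 6, 12 and 8;
- the nonzero isotropic vectors modulo 5 and modulo 7, of sizes 24 and 48.

At 2, we have $\mathbb Z_2^3=\{u\in\mathbb Q_2^3:Q_a(u)\in\mathbb Z_2\}$. By Witt's theorem and Hensel's lemma, two primitive classes modulo $2^k$ are $K_2$-equivalent exactly when their norms agree modulo $2^{k+1}$.

- Modulo 2, this gives three $\Gamma$-orbits, of sizes 3, 3 and 1.
- Modulo 4, the classes $(0,0,1)$ and $(1,2,2)$ are $K_2$-equivalent but not $\Gamma$-equivalent. The four listed classes remain, with orbit sizes 12, 12, 8 and 12.
- Modulo 8, the $K_2$-orbits have size 32 or 48. So only a free $\Gamma$-orbit can occur, and this is the orbit of $(1,2,3)$.

Higher powers of 2 are excluded by Lemma 11(c).

The fixed class $(1,1,1) \bmod 2$ can be combined with each odd orbit. The only other products dividing 48 are $3\cdot8$ and $8\cdot6$. The first gives $(1,1,2)$ and $(1,2,2)$ modulo 6, whose $\Gamma$-orbits do have size 24. The second violates Lemma 11(a).

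Finally, by Hensel's lemma, (Z) fails exactly in the starred cases. ∎
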